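\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cluster}{\mathcal{C}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\title{A short proof of the cluster tail asymptotics\\
for critical power-law inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad, Kliem and van Leeuwaarden determined, up to a factor $1+o(1)$, the upper tail
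of the scaling limit of the largest critical cluster in rank-1 random graphs with power-law
exponent $\tau\in(3,4)$. They also found the trajectory along which the limiting exploration
process produces such a cluster. We give a short proof of these results, including the
large deviation estimates on which they rest. The set of vertices discovered by time $u$ obeys a
law of large numbers, even when the process is conditioned to be positive at time $u$. Once this
set is fixed, the path is a weighted empirical process with concave mean, and a single maximal
inequality controls it on the whole time interval.
\end{abstract}

\noindent
{\bf MSC2020 subject classification.} 60C05, 05C80, 60F10, 60G51.

\section{Introduction}

In the Erd\H{o}s-R\'enyi random graph with edge probability $(1+\lambda n^{-1/3})/n$, the
largest cluster has size of order $n^{2/3}$. Aldous \cite{Ald} showed that, after division by
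$n^{2/3}$, this size converges in distribution to the length $\gamma^{\rm ER}(\lambda)$ of the
longest excursion of a reflected Brownian motion with parabolic drift. Pittel \cite{Pit} found
the tail of this limit. With the constant as corrected by Roberts \cite{Rob}, it is
\begin{equation}\label{pittel}
\prob(\gamma^{\rm ER}(\lambda)>u)=\sqrt{\frac{8}{9\pi}}\;u^{-3/2}\,
\e^{-u(u-2\lambda)^2/8}(1+o(1)),\qquad u\to\infty.
\end{equation}
See \cite{HJL} for an approach through the scaling limit, and \cite{DR} for a derivation of the
order of magnitude from ballot theorems.

Random graphs whose degrees have a power-law exponent $\tau\in(3,4)$ lie in a different
universality class, in which a thinned L\'evy process takes the place of Brownian motion
\cite{BHL}. The analogue of \eqref{pittel} for this class is due to van der Hofstad, Kliem and van
Leeuwaarden \cite{HKL}. Their proof is long, and builds on a separate large deviation analysis
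carried out with A\"id\'ekon \cite{AHKL}. Here we prove the three main theorems of \cite{HKL}
directly from the scaling limit of \cite{BHL}, without using any estimate from \cite{AHKL,HKL}.

\subsection{Inhomogeneous random graphs}

Fix $\tau\in(3,4)$ and $\lambda\in\R$, and put $\alpha=1/(\tau-1)$ and $\rho=(\tau-2)/(\tau-1)$.
Let $W\ge0$ be a random variable with distribution function $F$, and assume that
\begin{equation}\label{assump}
\lim_{x\to\infty}x^{\tau-1}[1-F(x)]=c_F\in(0,\infty),\qquad \expec[W^2]=\expec[W].
\end{equation}
The second condition makes the graph critical. Give vertex $i\in\{1,\dots,n\}$ the weight
\[
w_i=\big(1+\lambda n^{-(\tau-3)/(\tau-1)}\big)\inf\{x\ge0\colon 1-F(x)\le i/n\}.
\]
The Norros-Reittu graph \cite{NR} contains each edge $ij$ independently, with probability
$1-\exp(-w_iw_j/\sum_k w_k)$. We write $\cluster_{\max}$ for a largest cluster. We let
$\cluster_{\le}(i)$ be the cluster of $i$ if $i$ is the smallest label in that cluster, and
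the empty set otherwise.

\subsection{The scaling limit for \texorpdfstring{$\tau\in(3,4)$}{tau in (3,4)}}

Let $c_i=i^{-\alpha}$, so that $\sum_ic_i^2=\infty$ and $\sum_ic_i^3<\infty$. Let
$(T_i)_{i\ge1}$ be independent exponential variables with rates $c_i$. For $\beta\in\R$, the
thinned L\'evy process started from vertex $i$ is
\begin{equation}\label{S-def}
S^{(i)}_t=c_i+(\beta-c_i^2)t+\sum_{j\ne i}c_j\big[\indic{T_j\le t}-c_jt\big],\qquad t\ge0.
\end{equation}
The series converges in $L^2$ for the uniform norm on bounded intervals (apply
Lemma~\ref{lem-max} below to its centered version). The paths are therefore c\`adl\`ag and have
no negative jumps. Let $H^{(i)}$ be the first time at which $S^{(i)}$ hits $0$. Put
$H_i=H^{(i)}$ if $T_j>H^{(i)}$ for all $j<i$, and $H_i=0$ otherwise. We abbreviate $S=S^{(1)}$,
so that $H_1$ is the first zero of $S$. The following is all that we need to know about the
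graph.

\begin{Theorem}[Scaling limit of the critical clusters \cite{BHL}]\label{thm-BHL}
Assume \eqref{assump}. Let $a=c_F^\alpha/\expec[W]$ and
$\beta=(\lambda+\zeta_F)/(ac_F^\alpha)$, where $\zeta_F$ is the constant in
{\rm\cite[(2.18)]{BHL}}. Then:
\begin{itemize}
\item[{\rm(a)}] $n^{-\rho}|\cluster_{\max}|$ converges in distribution to a random variable
$\gamma_1(\lambda)$;
\item[{\rm(b)}] $n^{-\rho}|\cluster_{\le}(i)|\convd H_i/a$ for each fixed $i\ge1$;
\item[{\rm(c)}] for each $\vep\in(0,1)$ there is a $K$ such that
$\prob(\max_{i\ge K}|\cluster_{\le}(i)|\ge\vep n^\rho)\le\vep$ for all large $n$.
\end{itemize}
\end{Theorem}

Parts (a) and (c) are contained in \cite[Theorems 1.1 and 1.6(a)]{BHL}. Part (b) is
\cite[Theorem 2.1, Remark 3.9 and (3.79)]{BHL}, with the misprints corrected as in
\cite[Sections 1.2 and 2.4]{HKL}.

\subsection{Main results}

We first define the constants. Let $\mu(dx)=(\tau-1)x^{-\tau}dx$, the image of Lebesgue measure
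on $(0,\infty)$ under $y\mapsto y^{-\alpha}$. For $x>0$ and $\vartheta\ge0$, put
\[
f_\vartheta(x)=\log\big(\e^{-x}+\e^{\vartheta x}(1-\e^{-x})\big)-\vartheta x^2,\qquad
q_\vartheta(x)=\frac{\e^{\vartheta x}(1-\e^{-x})}{\e^{-x}+\e^{\vartheta x}(1-\e^{-x})},
\]
\[
\Lambda(\vartheta)=\int f_\vartheta\,d\mu,\qquad
\Phi(\vep)=\min_{\vartheta\ge0}\,[\Lambda(\vartheta)+\vep\vartheta].
\]
We check in Section~\ref{sec-main-term} that $\Lambda$ has a unique minimizer $\theta>0$ and that
$\Phi$ is smooth near $0$. Write $q=q_\theta$, and define the positive constants
\begin{equation}\label{constants}
I=-\Lambda(\theta),\qquad \sigma=\sqrt{\Lambda''(\theta)},\qquad
\kappa=\int x\,q(x)\Big(1-\frac{x}{\e^x-1}\Big)\mu(dx).
\end{equation}
Finally, with $\zeta$ the Riemann zeta function and $i,j\ge0$ integers, let
\[
\kappa_{ij}=\frac{\Phi^{(i+j)}(0)}{i!\,j!}\,\zeta(\alpha)^i\,\big(\beta-\zeta(2\alpha)\big)^j
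\qquad\text{if } i(\tau-2)+j(\tau-3)\le\tau-1,
\]
and $\kappa_{ij}=0$ otherwise. The exponent in our results is the finite sum
\begin{equation}\label{exponent}
\mathcal{E}(u)=-Iu^{\tau-1}+u^{\tau-1}\sum_{i+j\ge1}\kappa_{ij}\,u^{-i(\tau-2)-j(\tau-3)}.
\end{equation}
The next three statements are Theorems 1.4--1.6 of \cite{HKL}, with the constants written out.

\begin{Theorem}[Tail of the cluster of vertex 1]\label{thm-C1}
For every $\beta\in\R$, as $u\to\infty$,
\begin{equation}\label{tail-H}
\prob(H_1>u)=\frac{A}{u^{(\tau-1)/2}}\,\e^{\mathcal{E}(u)}(1+o(1)),
\qquad\text{where}\quad A=\frac{\kappa}{(\tau-1)I\sigma\sqrt{2\pi}}.
\end{equation}
\end{Theorem}

\begin{Theorem}[Optimal trajectory]\label{thm-path}
For $p\in[0,1]$, let
\begin{equation}\label{IE}
I_E(p)=\int x\Big(q(x)\,\frac{1-\e^{-px}}{1-\e^{-x}}-px\Big)\mu(dx).
\end{equation}
For every $\beta\in\R$ and $\vep>0$,
\[
\lim_{u\to\infty}\prob\Big(\sup_{p\in[0,1]}\big|S_{pu}-u^{\tau-2}I_E(p)\big|\le\vep u^{\tau-2}
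\;\Big|\;H_1>u\Big)=1.
\]
\end{Theorem}

\begin{Theorem}[Tail of the largest cluster]\label{thm-Cmax}
In the setting of Theorem~\ref{thm-BHL}, as $u\to\infty$,\footnote{The process in \cite{BHL} is
$t\mapsto c_F^\alpha S_{at}$, whose first zero is $H_1/a$. We therefore have $u/a$ where
\cite{HKL} has $au$. Substituting $a^2u$ for $u$ gives a formula of the same shape for
$\prob(\gamma_1(\lambda)>au)$, with rescaled constants. Also, we keep any constant terms in
$\mathcal{E}(u)$, so that $A$ does not depend on $\lambda$.}
\[
\prob(\gamma_1(\lambda)>u/a)=\frac{A}{u^{(\tau-1)/2}}\,\e^{\mathcal{E}(u)}(1+o(1)).
\]
\end{Theorem}

\paragraph{Comparison with the Brownian case.}
For Brownian motion with drift $\lambda t-t^2/2$, the counterparts of our constants are
$\Lambda(\vartheta)=\vartheta(\vartheta-1)/2$, $I=1/8$, $\sigma=1$, $I_E(p)=p(1-p)/2$ and
$\kappa=-I_E'(1)=1/2$. Inserting these values and $\tau=4$ in \eqref{tail-H} gives
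$A=\sqrt{8/(9\pi)}$, the constant in \eqref{pittel}. This is a consistency check and is not used
below.

\paragraph{Relation to earlier work.}
Several ingredients come from the original proof. The exponential tilt, the zeta function
correction and the Fourier proof of the local limit theorem are those of \cite{AHKL}, which
follows the method of Bahadur and Rao \cite{BR}. We reprove the part that we need in
Section~\ref{sec-end}. From \cite{HKL} we take the comparison of $\{H_1>u\}$ with $\{S_u>0\}$,
the L\'evy process that describes the end of the path, and the comparison of $H_i$ with $H_1$.
That paper also conditions on the set $J$ of discovered vertices, using the identity
\eqref{bridge} for times close to $u$, and it applies Chebyshev's inequality to particular sums
over $J$.

What is new is that we prove a law of large numbers for $J$ as a whole, and then study the
\emph{entire} path with $J$ held fixed. In \cite{HKL}, the probability of an intermediate zero has
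to be made small compared with $u^{-(\tau-1)/2}$, and the L\'evy limit is proved under a
conditioning on $S_u$ that destroys independence. With $J$ fixed, errors $o(1)$ suffice and the
summands are independent. This removes the estimates on the tilted mean and covariance at
intermediate times, the time grid and the interpolation between its points, the conditional
Fourier inversion, the tightness argument and the FKG inequality. In particular,
Section~\ref{sec-path} below replaces \cite[Sections 3--5]{HKL}. The form of $A$ in
\eqref{tail-H} comes from the identity \eqref{psi-theta}, which we have not seen stated before.

\section{Overview of the proofs}\label{sec-overview}

In this section we state two propositions and deduce the three theorems from them. The first
concerns only the time $u$, and the second involves no rare event. Throughout, limits are as
$u\to\infty$ unless stated otherwise, $c$ and $C$ are positive constants that may change from
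line to line, and
\[
N=u^{\tau-1},\qquad x_i=uc_i=(i/N)^{-\alpha},\qquad J(u)=\{i\ge2\colon T_i\le u\},\qquad
V_u=uS_u.
\]
Note that $V_u$ is a function of $J(u)$. We encode a set $J\subseteq\{2,3,\dots\}$ by a measure
$\nu_J$ on $(0,\infty)$, and compare it with a finite measure $\nu$, where
\[
\nu_J=\frac1N\sum_{i\in J}x_i^2\,\delta_{x_i},\qquad \nu(dx)=x^2q(x)\,\mu(dx).
\]
The measure $\nu_{J(u)}$ is a.s.\ finite, because $\prob(i\in J(u))\le x_i$ and
$\sum_ix_i^3<\infty$. Weak convergence of such measures means convergence of the integrals of
all bounded continuous functions on $(0,\infty)$.

\subsection{The process at time \texorpdfstring{$u$}{u}}

Let $\Q_u=\prob(\,\cdot\mid S_u>0)$. The following is proved in Section~\ref{sec-end}.

\begin{Proposition}[The endpoint and the discovered vertices]\label{prop-end}
As $u\to\infty$,
\begin{equation}\label{tail-S}
\prob(S_u>0)=\frac{\e^{\mathcal{E}(u)}}{\theta\sigma\sqrt{2\pi N}}\,(1+o(1)).
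\end{equation}
Under $\Q_u$, the variable $V_u$ converges in distribution to an exponential variable $V$ of rate
$\theta$, and $\nu_{J(u)}\to\nu$ weakly, in probability.
\end{Proposition}

The last assertion costs very little. Under the tilted measure, Chebyshev's inequality gives it
with failure probability $O(1/N)$, and the density of $\Q_u$ with respect to that measure is only
$O(\sqrt N)$.

\subsection{The path given the discovered vertices}

Given $J(u)=J$, the variables $U_i=T_i/u$, $i\in J$, are independent, and $U_i$ has density
$g_{x_i}$, where
\[
g_x(p)=\frac{x\e^{-px}}{1-\e^{-x}},\qquad p\in[0,1].
\]
The linear terms in \eqref{S-def} cancel in $S_{pu}-pS_u$. Hence $uS_{pu}=X(p)$, where
\begin{equation}\label{bridge}
X(p)=(1-p)u+pv+\sum_{i\in J}x_i\big[\indic{U_i\le p}-p\big],\qquad p\in[0,1],
\end{equation}
and $v$ is the value of $V_u$.

To describe the infimum of $X$, put $\Pi(dx)=g_x(1)q(x)\mu(dx)$. Since
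$g_x(1)=x/(\e^x-1)\le1$, the integral $\int x^2\,\Pi(dx)$ is finite. Let $(L_s)_{s\ge0}$ be the
L\'evy process given by $\kappa s$ minus a compensated sum of positive jumps with L\'evy measure
$\Pi$. Then $\expec[\e^{zL_s}]=\e^{s\psi(z)}$ for $z\ge0$, with
\begin{equation}\label{psi}
\psi(z)=\kappa z+\int(\e^{-zx}-1+zx)\,\Pi(dx)
=\int\big[zx-g_x(1)(1-\e^{-zx})\big]q(x)\,\mu(dx).
\end{equation}
Let $M=-\inf_{s\ge0}L_s$. We use the Pollaczek-Khinchine formula
\cite[Section VII.2, Theorem 8 and its proof]{Ber}: for a L\'evy process with no positive jumps,
Laplace exponent $\psi$ and mean $\psi'(0+)=\kappa>0$, the variable $M$ is a.s.\ finite and
\begin{equation}\label{PK}
\expec[\e^{-zM}]=\kappa z/\psi(z),\qquad z>0.
\end{equation}
The following is proved in Section~\ref{sec-path}.

\begin{Proposition}[Shape and infimum of the path]\label{prop-path}
Let $u\to\infty$ along a sequence. Let $v=v_u\in\R$ and $J=J_u\subseteq\{2,3,\dots\}$ be
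deterministic, with $v_u$ bounded and $\nu_{J_u}\to\nu$ weakly. Define $X$ by \eqref{bridge},
with independent $U_i$ of density $g_{x_i}$. Then
\[
\text{\rm(a)}\quad\sup_{p\in[0,1]}\big|X(p)/N-I_E(p)\big|\convp0,
\qquad\qquad
\text{\rm(b)}\quad\inf_{p\in[0,1]}X(p)-v\convd-M.
\]
\end{Proposition}

\subsection{Completion of the proofs}

\paragraph{Proof of Theorem \ref{thm-C1}.}
The event $\{S_u>0\}$ is determined by $J(u)$, so the conditional law of the path given $J(u)$
is the same under $\Q_u$ as under $\prob$. Take any sequence $u\to\infty$. By
Proposition~\ref{prop-end} and Skorokhod's representation theorem, we may realize the pairs
$(V_u,\nu_{J(u)})$, with their laws under $\Q_u$, so that they converge a.s.\ to $(V,\nu)$. Since
$\nu_J$ determines $J$, Proposition~\ref{prop-path} applies to almost every realization.
Bounded convergence now gives, under $\Q_u$,
\begin{equation}\label{annealed}
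\sup_{p\in[0,1]}\big|u^{-(\tau-2)}S_{pu}-I_E(p)\big|\longrightarrow0\ \text{ in probability},
\qquad u\inf_{t\le u}S_t\convd V-M,
\end{equation}
where $V$ and $M$ are independent. As $S$ has no negative jumps,
\[
\Big\{\inf_{t\le u}S_t>0\Big\}\subseteq\{H_1>u\}\subseteq
\Big\{\inf_{t\le u}S_t\ge0\Big\}\cap\{S_u>0\}.
\]
The variable $V-M$ has no atoms, so \eqref{annealed} and \eqref{PK} yield
\begin{equation}\label{ratio}
\frac{\prob(H_1>u)}{\prob(S_u>0)}=\Q_u(H_1>u)\longrightarrow\prob(V>M)
=\expec[\e^{-\theta M}]=\frac{\kappa\theta}{\psi(\theta)}>0.
\end{equation}

It remains to evaluate $\psi(\theta)$. Differentiation in $x$ gives
\[
xf_\theta'(x)=\big[\theta x+g_x(1)(1-\e^{-\theta x})\big]q(x)-2\theta x^2.
\]
Integrate against $\mu$ and add \eqref{psi}. By \eqref{derivs} below,
\[
\psi(\theta)+\int xf_\theta'(x)\,\mu(dx)=2\theta\int x\,(q(x)-x)\,\mu(dx)
=2\theta\Lambda'(\theta)=0.
\]
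Integration by parts gives $\int xf_\theta'(x)\mu(dx)=(\tau-1)\Lambda(\theta)$. The boundary terms
vanish because $f_\theta(x)=O(x^2\wedge x^3)$ and $2<\tau-1<3$. Thus
\begin{equation}\label{psi-theta}
\psi(\theta)=(\tau-1)I.
\end{equation}
Multiplying \eqref{tail-S} by \eqref{ratio} proves \eqref{tail-H}.\qed

\paragraph{Proof of Theorem \ref{thm-path}.}
By \eqref{ratio}, the event $\{H_1>u\}\subseteq\{S_u>0\}$ has $\Q_u$-probability bounded away
from zero for large $u$. The first convergence in \eqref{annealed} therefore persists when we
condition on it.\qed

\paragraph{Proof of Theorem \ref{thm-Cmax}.}
We claim that
\begin{equation}\label{sandwich}
\prob(H_1>u)\le\prob(a\gamma_1(\lambda)>u)\le\sum_{i\ge1}\prob(H_i>u).
\end{equation}
The lower bound holds since $|\cluster_{\max}|\ge|\cluster_{\le}(1)|$ and stochastic domination
passes to weak limits. For the upper bound, take $u'>u$ and $0<\vep<1\wedge(u/a)$. As
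$|\cluster_{\max}|=\max_i|\cluster_{\le}(i)|$, Theorem~\ref{thm-BHL} and the portmanteau theorem
give
\[
\prob(a\gamma_1(\lambda)>u')\le\vep+\sum_{i<K}\prob(H_i\ge u')\le\vep+\sum_{i\ge1}\prob(H_i>u).
\]
Letting $\vep\downarrow0$ and $u'\downarrow u$ proves \eqref{sandwich}.

Let $i\ge2$. On $\{H_i>u\}$ we have $T_j>u$ for all $j<i$, and on $[0,u]$ the process $S^{(i)}$
is positive and coincides with
\[
R^{(i)}_t=c_i+\beta t-t\sum_{j\le i}c_j^2+\sum_{j>i}c_j\big[\indic{T_j\le t}-c_jt\big].
\]
The process $R^{(i)}$ is independent of $(T_j)_{j<i}$, and $R^{(i)}\le S$ pathwise. Hence
\[
\prob(H_i>u)\le\e^{-u(c_1+\dots+c_{i-1})}\,\prob(H_1>u)\le\e^{-u(i-1)^{1-\alpha}}\,\prob(H_1>u).
\]
The sum over $i\ge2$ is $o(\prob(H_1>u))$, so the result follows from \eqref{sandwich} and
Theorem~\ref{thm-C1}.\qed

\section{The endpoint: Proof of Proposition \ref{prop-end}}\label{sec-end}

This section concerns only the independent Bernoulli variables $\indic{i\in J(u)}$. We compute
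the moment generating function of $V_u$, and then tilt.

\subsection{The main term}\label{sec-main-term}

\paragraph{Properties of $\Lambda$.}
We have $f_0=0$ and
\begin{equation}\label{derivs}
\partial_\vartheta f_\vartheta(x)=x\,(q_\vartheta(x)-x),\qquad
\partial_\vartheta q_\vartheta(x)=x\,q_\vartheta(x)(1-q_\vartheta(x)).
\end{equation}
Uniformly for $\vartheta$ in bounded subsets of $[0,\infty)$,
\begin{equation}\label{q-bounds}
1-\e^{-x}\le q_\vartheta(x)\le1,\qquad q_\vartheta(x)=x+O(x^2)\quad\text{as }x\downarrow0.
\end{equation}
So $f_\vartheta$ and each of its $\vartheta$-derivatives is $O(x^2\wedge x^3)$, which is
$\mu$-integrable. Hence $\Lambda$ is smooth, and
$\Lambda''(\vartheta)=\int x^2q_\vartheta(1-q_\vartheta)\,d\mu>0$. Further,
$\Lambda(0)=0$ and $\Lambda'(0)=\int x(1-\e^{-x}-x)\,\mu(dx)<0$, while
$\Lambda'(\vartheta)\uparrow\int x(1-x)\,\mu(dx)=\infty$ as $\vartheta\to\infty$. Thus $\Lambda$
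has a unique minimizer $\theta>0$, and $I>0$. For $\vep$ near $0$, the minimum defining
$\Phi(\vep)$ is attained at $(\Lambda')^{-1}(-\vep)$, so $\Phi$ is smooth there.

\paragraph{The moment generating function.}
Let $\phi_u(\vartheta)=\expec[\e^{\vartheta V_u}]$ and
$\vep_u=\zeta(\alpha)u^{-(\tau-2)}+(\beta-\zeta(2\alpha))u^{-(\tau-3)}$. We show that, uniformly
in $\vartheta\in[0,2\theta]$,
\begin{equation}\label{mgf}
\log\phi_u(\vartheta)=N\,[\Lambda(\vartheta)+\vep_u\vartheta]+o(1).
\end{equation}
Write $f_\vartheta(x)=\vartheta x-\vartheta x^2+h_\vartheta(x)$, where
$h_\vartheta(x)=\log(1-\e^{-x}+\e^{-(1+\vartheta)x})$. Then
$h_\vartheta(0)=h_\vartheta(\infty)=0$ and $|h_\vartheta'(x)|\le C\e^{-x}$. For a function $h$,
set
\[
\Delta[h]=\lim_{n\to\infty}\Big(\sum_{i=1}^nh(ui^{-\alpha})-\int_0^nh(uy^{-\alpha})\,dy\Big).
\]
By independence, and since $x_1=u$,
\[
\log\phi_u(\vartheta)=\vartheta u+\vartheta(\beta-1)u^2+\sum_{i\ge2}f_\vartheta(x_i)
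=N\Lambda(\vartheta)+\vartheta\beta u^2+\Delta[f_\vartheta]-h_\vartheta(u).
\]
The classical formula $\zeta(s)=\lim_n\big(\sum_{i\le n}i^{-s}-n^{1-s}/(1-s)\big)$ for $0<s<1$
gives
\[
\Delta[f_\vartheta]=\vartheta u\zeta(\alpha)-\vartheta u^2\zeta(2\alpha)+\Delta[h_\vartheta].
\]
So \eqref{mgf} follows once $\Delta[h_\vartheta]\to0$ uniformly. Put
$\bar h_\vartheta(y)=h_\vartheta(y^{-\alpha})$, and let $\{\cdot\}$ denote the fractional part.
Integration by parts on each interval $[(i-1)/N,i/N]$, followed by the Riemann-Lebesgue lemma for
bounded periodic functions, shows that
\[
\Delta[h_\vartheta]=\int_0^\infty\{Ny\}\,\bar h_\vartheta'(y)\,dy\longrightarrow
\frac12\int_0^\infty\bar h_\vartheta'(y)\,dy=0.
\]
By dominated convergence, $\vartheta\mapsto\bar h_\vartheta'$ is continuous from $[0,2\theta]$
into $L^1(0,\infty)$. Its range is thus compact, and the convergence is uniform. This proves
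\eqref{mgf}.

Let $\theta_u$ minimize $\phi_u$ on $[0,2\theta]$. By \eqref{mgf}, $\theta_u\to\theta$ and
\begin{equation}\label{main-term}
\log\phi_u(\theta_u)=N\Phi(\vep_u)+o(1)=\mathcal{E}(u)+o(1).
\end{equation}
For the second equality, apply Taylor's formula to $\Phi$ to an order $k$ with
$(k+1)(\tau-3)>\tau-1$, expand the powers of $\vep_u$ binomially, and drop the terms that tend
to zero.

\subsection{The tilted measure}

Define $\widetilde\prob$ by $d\widetilde\prob/d\prob=\e^{\theta_uV_u}/\phi_u(\theta_u)$. Under
$\widetilde\prob$, the events $\{i\in J(u)\}$ are independent, with probabilities
$q_i=q_{\theta_u}(x_i)$. For large $u$ the minimizer $\theta_u$ is an interior point, so
$\widetilde\expec[V_u]=(\log\phi_u)'(\theta_u)=0$. Therefore
\[
V_u=\sum_{i\ge2}x_i\big[\indic{i\in J(u)}-q_i\big].
\]
We use one fact about Riemann sums. If continuous functions $\chi_u$ converge to $\chi$ locally
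uniformly on $(0,\infty)$, and $|\chi_u(x)|\le C(x^2\wedge x^3)$, then
\begin{equation}\label{riemann}
\frac1N\sum_{i\ge2}\chi_u(x_i)=\int_{1/N}^\infty\chi_u\big((\lceil Ny\rceil/N)^{-\alpha}\big)\,dy
\longrightarrow\int\chi\,d\mu,
\end{equation}
since the integrand is dominated by $C(y^{-2\alpha}\wedge y^{-3\alpha})$. In particular, by
\eqref{q-bounds},
\begin{equation}\label{moments}
\frac1N\sum_{i\ge2}x_i^2q_i(1-q_i)\to\sigma^2,\qquad
\sum_{i\ge2}(x_i^3+x_i^4)\,q_i(1-q_i)=O(N).
\end{equation}

\paragraph{The law of $V_u$.}
By \eqref{moments} and Lyapunov's theorem, $V_u/\sqrt N$ is asymptotically normal under
$\widetilde\prob$, with mean $0$ and variance $\sigma^2$. From
$|1-q_i+q_i\e^{\ii y}|^2=1-2q_i(1-q_i)(1-\cos y)$ we get
\[
\big|\widetilde\expec\big[\e^{\ii kV_u/\sqrt N}\big]\big|
\le\exp\Big(-\sum_{i\ge2}q_i(1-q_i)\big(1-\cos(kx_i/\sqrt N)\big)\Big).
\]
For $|k|\ge1$ and $N\ge2$, at least $N|k|^{\tau-1}$ indices $i\ge2$ satisfy
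$1/2\le|k|x_i\le1$. Each of them has $q_i(1-q_i)\ge c/|k|$ and $1-\cos(kx_i/\sqrt N)\ge c/N$. The
right-hand side is thus at most $\exp(-c|k|^{\tau-2})$. By Fourier inversion and dominated
convergence, $V_u/\sqrt N$ has a density $d_u$ under $\widetilde\prob$ that converges uniformly to
the normal density. Undoing the tilt, we obtain for each fixed $v\ge0$ that
\[
\prob(V_u>v)=\frac{\phi_u(\theta_u)}{\sqrt N}\int_v^\infty\e^{-\theta_uw}\,d_u(w/\sqrt N)\,dw
=\frac{\phi_u(\theta_u)\,\e^{-\theta v}}{\theta\sigma\sqrt{2\pi N}}\,(1+o(1)).
\]
Together with \eqref{main-term}, this proves \eqref{tail-S} and the exponential limit of $V_u$
under $\Q_u$.

\paragraph{The law of large numbers for $J(u)$.}
The last display, with $v=0$, also shows that
\begin{equation}\label{density-bound}
\frac{d\Q_u}{d\widetilde\prob}=\frac{\phi_u(\theta_u)\,\e^{-\theta_uV_u}\indic{V_u>0}}{\prob(V_u>0)}
\le C\sqrt N.
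\end{equation}
Let $\chi$ be bounded and continuous on $(0,\infty)$. By \eqref{riemann} and \eqref{moments}, the
mean and the variance of $\int\chi\,d\nu_{J(u)}$ under $\widetilde\prob$ are
\[
\frac1N\sum_{i\ge2}x_i^2\chi(x_i)q_i\to\int\chi\,d\nu
\qquad\text{and}\qquad
\frac1{N^2}\sum_{i\ge2}x_i^4\chi(x_i)^2q_i(1-q_i)=O(1/N).
\]
Chebyshev's inequality and \eqref{density-bound} give, for every $\vep>0$,
\[
\Q_u\Big(\Big|\int\chi\,d\nu_{J(u)}-\int\chi\,d\nu\Big|>\vep\Big)=O(N^{-1/2}).
\]
A basic weak neighborhood of $\nu$ involves only finitely many functions $\chi$, so
Proposition~\ref{prop-end} is proved.\qed

\section{The path: Proof of Proposition \ref{prop-path}}\label{sec-path}

We split $X$ into its mean, which is concave, and a centered part, which we control by the
following lemma.

\subsection{A maximal inequality}

The first bound below is a standard application of symmetrization, a method used for weighted
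empirical processes by Marcus and Zinn \cite{MZ}. The second follows by the usual dyadic
decomposition.

\begin{Lemma}[Maximal inequality]\label{lem-max}
Let $\xi_i\ge0$ be countably many independent random variables, and let $a_i\in\R$ satisfy
$\sum_ia_i^2\,\prob(\xi_i\le t)\le Kt$ for all $t\ge0$. Then the series
\[
Z(s)=\sum_ia_i\big[\indic{\xi_i\le s}-\prob(\xi_i\le s)\big]
\]
converges in $L^2$ for the uniform norm on bounded intervals, and for all $t,y,b>0$,
\begin{equation}\label{max}
\expec\Big[\sup_{s\le t}Z(s)^2\Big]\le16Kt,\qquad
\prob\big(\exists s\ge0\colon|Z(s)|\ge y+bs\big)\le\frac{80K}{yb}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider a finite sum first. Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and let
$(\eta_i)$ be independent uniform signs. By Jensen's inequality and symmetry,
\[
\expec\Big[\sup_{s\le t}Z(s)^2\Big]
\le\expec\Big[\sup_{s\le t}\Big(\sum_i\eta_ia_i\big[\indic{\xi_i\le s}-\indic{\xi_i'\le s}\big]\Big)^2\Big]
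\le4\,\expec\Big[\sup_{s\le t}\Big(\sum_i\eta_ia_i\indic{\xi_i\le s}\Big)^2\Big].
\]
Given $(\xi_i)$, the last sum is a martingale in $s$. Doob's inequality bounds the right-hand
side by $16\sum_ia_i^2\,\prob(\xi_i\le t)$. Applied to blocks of the series, this proves its
convergence, and then the first bound in general.

Now put $t_k=2^ky/b$. The line $y+bs$ is at least $y$ on $[0,t_0]$, and at least $2^{k-1}y$ on
$[t_{k-1},t_k]$. By Markov's inequality, the probability in \eqref{max} is at most
\[
\frac{16Kt_0}{y^2}+\sum_{k\ge1}\frac{16Kt_k}{4^{k-1}y^2}=\frac{80K}{yb}.\qedhere
\]
\end{proof}

\subsection{The shape of the path}

From now on, $J$ and $v$ are as in Proposition~\ref{prop-path}. In particular, the total mass of
$\nu_J$ is bounded. The probability density $g_x$ is decreasing and convex on $[0,1]$, with
$g_x(0)-g_x(1)=x$. Hence
\begin{equation}\label{g-bounds}
|g_x(p)-1|\le x,\qquad 0\le g_x(p)-g_x(1)\le x(1-p).
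\end{equation}
Rewrite \eqref{bridge} as
\begin{equation}\label{split}
X(p)-v=(1-p)(u-v)+m(p)+Z(p),
\end{equation}
where
\[
m(p)=N\int_0^p\!\int\frac{g_x(r)-1}{x}\,\nu_J(dx)\,dr,\qquad
Z(p)=\sum_{i\in J}x_i\big[\indic{U_i\le p}-\prob(U_i\le p)\big].
\]
By \eqref{g-bounds}, the inner integral in $m$ is bounded and converges for each $r$. So,
uniformly in $p$,
\begin{equation}\label{m-limit}
\frac{m(p)}N\longrightarrow\int x\,q(x)\Big(\frac{1-\e^{-px}}{1-\e^{-x}}-p\Big)\mu(dx)
=I_E(p)-p\Lambda'(\theta)=I_E(p).
\end{equation}
Since $\prob(U_i\le p)\le(1+x_i)p$, Lemma~\ref{lem-max} applies to $Z$ with
\begin{equation}\label{K-forward}
K=\sum_{i\in J}x_i^2(1+x_i)\le CN+u^3\sum_{i\ge2}c_i^3\le Cu^3.
\end{equation}
Thus $\expec[\sup_pZ(p)^2]\le Cu^3=o(N^2)$. As $u=o(N)$, part (a) follows.

\subsection{No low point away from the end}

For part (b), we read the path backwards from $p=1$ on the time scale $1/N$. Put
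$\xi_i=N(1-U_i)$ and
\[
\widehat Z(s)=\sum_{i\in J}x_i\big[\indic{\xi_i\le s}-\prob(\xi_i\le s)\big].
\]
Because $g_x$ is decreasing, $\prob(\xi_i\le s)\le s/N$. Lemma~\ref{lem-max} therefore applies to
$\widehat Z$ with $K=\nu_J((0,\infty))\le C$. By \eqref{split}, the process $Y(s)=X(1-s/N)-v$
satisfies $Y(0)=0$ and
\begin{equation}\label{Y}
Y(s)=\frac sN(u-v)+m(1-s/N)-\widehat Z(s-),\qquad 0<s\le N.
\end{equation}

The function $m$ is concave and vanishes at $0$ and $1$. The first integral in \eqref{m-limit}
is positive at $p=1/2$. Hence there is a $c>0$ such that, for large $u$,
\[
m(p)\ge cN\min(p,1-p),\qquad p\in[0,1].
\]
Fix $T>0$, and let $u$ be large. If $X(p)<v$ for some $p\le1/2$, then $|Z(p)|>u/3+cNp$ by
\eqref{split}. By \eqref{max} and \eqref{K-forward}, this has probability at most
\[
\frac{Cu^3}{uN}=Cu^{3-\tau}=o(1).
\]
If $Y(s)<0$ for some $s\in[T,N/2]$, then $\widehat Z(s-)>cs\ge cT/2+cs/2$ by \eqref{Y}. By
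\eqref{max}, this has probability at most $C/T$. Altogether,
\begin{equation}\label{far}
\limsup_{u\to\infty}\prob\Big(\inf_{T\le s\le N}Y(s)<0\Big)\le C/T,
\end{equation}
with $C$ independent of $T$.

\subsection{The infimum near the end}

It remains to prove that, for each fixed $T$,
\begin{equation}\label{near}
\inf_{s\le T}Y(s)\convd\inf_{s\le T}L_s.
\end{equation}
Indeed, outside the event in \eqref{far}, the infimum of $Y$ over $[0,N]$ equals its infimum over
$[0,T]$, while $\inf_{s\le T}L_s\to-M$ as $T\to\infty$. Part (b) then follows by the standard
approximation theorem for weak convergence \cite[Theorem 3.2]{Bil}.

\paragraph{The drift.}
By \eqref{g-bounds}, replacing $g_x(1-r/N)$ by $g_x(1)$ for $r\le T$ causes an error of at most
$xT/N$. Since $m(1)=0$, we obtain, uniformly in $s\le T$,
\[
m(1-s/N)=\int_0^s\!\int\frac{1-g_x(1-r/N)}{x}\,\nu_J(dx)\,dr
\longrightarrow s\int\frac{1-g_x(1)}{x}\,\nu(dx)=\kappa s.
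\]
The first term in \eqref{Y} is $O(u/N)=o(1)$.

\paragraph{The small jumps.}
For $\delta>0$, form $Y^\delta$ from $Y$ by keeping in $\widehat Z$ only the terms with
$x_i>\delta$. Likewise, form $L^\delta$ from $L$ by keeping only the compensated jumps of size
larger than $\delta$. Lemma~\ref{lem-max} and Doob's inequality give
\[
\limsup_{u\to\infty}\expec\Big[\sup_{s\le T}|Y(s)-Y^\delta(s)|^2\Big]\le16T\nu((0,\delta]),
\qquad
\expec\Big[\sup_{s\le T}|L_s-L^\delta_s|^2\Big]\le4T\nu((0,\delta]).
\]
Both bounds vanish as $\delta\downarrow0$. By the same approximation theorem, it suffices to
prove \eqref{near} for $Y^\delta$ and $L^\delta$ with $\delta$ fixed.

\paragraph{The large jumps.}
Consider those points $(\xi_i,x_i)$, $i\in J$, that lie in $[0,T]\times(\delta,\infty)$. Their mean
measure satisfies
\[
x^{-2}g_x(1-s/N)\,ds\,\nu_J(dx)\longrightarrow x^{-2}g_x(1)\,ds\,\nu(dx)=ds\,\Pi(dx)
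\]
weakly on this set, by \eqref{g-bounds} and because $\nu$ has no atom at $\delta$. The limit is a
finite measure. In the same way, uniformly in $s\le T$,
\[
\sum_{i\in J\colon x_i>\delta}x_i\,\prob(\xi_i\le s)
=\int_0^s\!\int_{x>\delta}\frac{g_x(1-r/N)}{x}\,\nu_J(dx)\,dr
\longrightarrow s\int_{x>\delta}x\,\Pi(dx).
\]
Thus, up to a deterministic error that tends to zero uniformly on $[0,T]$, the process
$Y^\delta(s)$ equals
\begin{equation}\label{finite}
s\Big(\kappa+\int_{x>\delta}x\,\Pi(dx)\Big)-\sum_{i\in J\colon x_i>\delta}x_i\indic{\xi_i<s}.
\end{equation}

Different indices contribute their points independently, with probabilities $\pi_i\le T/N$ whose
sum is bounded. Couple each of these Bernoulli counts with a Poisson count of the same mean. The
resulting Poisson process has the same mean measure as our point process, and differs from it
with probability at most $\sum_i\pi_i^2=O(1/N)$. Hence the points converge in distribution to a
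Poisson process with intensity $ds\,\Pi(dx)$ on $[0,T]\times(\delta,\infty)$.

Almost surely, this limit has finitely many points, with distinct times in $(0,T)$. At any such
configuration, the infimum of \eqref{finite} over $[0,T]$ depends continuously on the points.
Evaluated at the Poisson points, \eqref{finite} is the left-continuous version of $L^\delta$, which
a.s.\ has the same infimum over $[0,T]$ as $L^\delta$. The continuous mapping theorem gives
\eqref{near} for $Y^\delta$ and $L^\delta$, and Proposition~\ref{prop-path} is proved.\qed

\end{document}
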